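\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vt}{\boldsymbol{t}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Almost sure product representations of extremal solutions
for stochastic equations on groups indexed by negative integers}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Hirayama and Yano represented the extremal solutions of $\eta_k=\xi_k\eta_{k-1}$, $k\le0$, on a compact group by infinite products which converge in law, and almost surely modulo a compact subgroup $H$. We prove that, after a causal and possibly randomized change of the noise, the products converge almost surely in the group itself. If randomization is not allowed, the information that no change of noise can recover is exactly one uniform variable on $H/K$, for an explicit closed normal subgroup $K$ of $H$. Hence the filtration of a solution is generated by independent variables if and only if the solution is extremal and $K=H$. The results hold for every Polish group and every sequence of noise laws, and they answer a question of Yano and Yor.
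\end{abstract}

\noindent{\footnotesize Keywords and phrases: Tsirelson's equation, extremal solution, infinite product, innovation, filtration of product type.}\\
{\footnotesize AMS subject classifications: Primary 60J05; secondary 60B15, 60J50.}

\section{Introduction}

Let $G$ be a Polish group and let $(\xi_k)$ be independent $G$-valued random variables with arbitrary laws $(\mu_k)$. The subject of this paper is the equation
\begin{equation}\label{SE}
\eta_k=\xi_k\eta_{k-1},\qquad k\in-\bN=\{0,-1,-2,\dots\}.
\end{equation}
For compact $G$, the main theorem of Hirayama--Yano \cite[Thm.2.2]{HY} attaches to every extremal solution deterministic points $\alpha_l$ and a compact subgroup $H$ such that, as $l\to-\infty$,
\begin{equation}\label{old}
\xi_k\cdots\xi_l\alpha_l\to\eta_k\ \text{ in law},\qquad
\xi_k\cdots\xi_l\alpha_lH\to\eta_kH\ \text{ a.s.}
\end{equation}
The position of $\eta_k$ inside its coset is uniform and independent of $(\xi_k)$. So \eqref{old} cannot be improved as long as the products are formed from $(\xi_k)$ itself. The same Markov chain can, however, be driven by many other independent sequences. This leads to three questions.
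\begin{itemize}
\item[\bf(Q1)] Can the noise be changed, without looking into the future, so that the products converge almost surely in $G$ and not only in $G/H$?
\item[\bf(Q2)] Which solutions are adapted to some independent sequence? Which ones have exactly the filtration of an independent sequence?
\item[\bf(Q3)] How much of the missing $H$-valued variable remains missing for every choice of the noise?
\end{itemize}
The first half of (Q2) was asked by Yano--Yor \cite[\S5, c)]{YY}.

Our main theorem (Theorem \ref{main}) settles the three questions with no assumption on $(\mu_k)$, and it contains \eqref{old} as the case in which no change of noise is permitted. If auxiliary randomness may be used, (Q1) has a positive answer for every extremal solution. If it may not, the exact obstruction is a quotient group $H/K$. We find $K$ by studying \eqref{SE} on $G\times G$, with a noise that describes which values of $\xi_k$ can be exchanged with one another.

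Section \ref{s2} contains the definitions and the statements. Section \ref{s3} gives three lemmas on $\sigma$-fields. Section \ref{s4} discusses earlier work and proves the basic facts in the generality we need. The main results are proved in Section \ref{s5}.

\section{Main results}\label{s2}

\subsection{Notations and terminology}

We write $e$ for the unit of $G$, $x\lambda$ and $\lambda x$ for the translates of a law $\lambda$, and $\omega_H$ for the normalized Haar measure of a compact subgroup $H$. We put $\xi_{k,l}=\xi_k\cdots\xi_l$, with $\xi_{k,k+1}=e$, and use the same notation for other products and for convolutions. For a process $X$, let $\cF^X_k=\sigma(X_j:j\le k)$. Identities between $\sigma$-fields hold up to null sets.

It is convenient to split the noise into a part that must be kept and a part that may be rearranged. A \emph{labelled noise} is a sequence of independent variables $\zeta_k=(b_k,u_k)$, together with Borel maps $g_k$ such that $\xi_k=g_k(\zeta_k)$ has law $\mu_k$. The \emph{label} $b_k$ is real. Given $b_k=t$, the variable $u_k$ is uniform on a closed subgroup $C_k(t)$ of $\bT=\bR/\bZ$, whose order is a Borel function of $t$.

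A \emph{solution} is a pair $(\eta,\zeta)$ satisfying \eqref{SE} such that each $\zeta_k$ is independent of $\cF_{k-1}$, where
\[
\cF_k=\sigma(\eta_j,\zeta_j:j\le k).
\]
Every solution of \eqref{SE} in the usual sense can be labelled in each of the following ways.
\begin{itemize}
\item[\bf(N0)] \emph{Frozen noise.} The label $b_k$ is an injective Borel code of $\xi_k$, and $u_k=0$.
\item[\bf(N1)] \emph{Intrinsic noise.} The label is $b_k=\mu_k(\{\xi_k\})$. Given $b_k=t>0$, the variable $\xi_k$ is uniform on the finite set of atoms of mass $t$, which we identify with a cyclic subgroup of $\bT$. Given $b_k=0$, its law is diffuse, and we identify it modulo null sets with the Lebesgue measure on $\bT$.
\item[\bf(N2)] \emph{Randomized noise.} Adjoin i.i.d.\ uniform variables $w_k$, independent of the solution. Put $b_k=0$ and identify the diffuse variable $(\xi_k,w_k)$ with a uniform variable $u_k$ on $\bT$.
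\end{itemize}
Under (N0) and (N1) we have $\cF_k=\cF^\eta_k$.

A solution is \emph{extremal} if $\cF_{-\infty}=\bigcap_k\cF_k$ is trivial. By Lemma \ref{tail} this does not depend on the labelling; see \cite[Lem.4.7]{HY} for the equivalence with extremality among the laws of solutions.

An \emph{innovation} is a sequence $(\theta_k)$ of variables with values in standard Borel spaces such that, for all $k$,
\[
\theta_k\text{ is independent of }\cF_{k-1},\qquad \cF_k=\cF_{k-1}\vee\sigma(\theta_k).
\]
It \emph{keeps the labels} if $b_k$ is $\sigma(\theta_k)$-measurable for all $k$. This is automatic under (N2), and also under (N1) by Lemma \ref{mass}. A filtration is of \emph{product type} if it is the natural filtration of an independent sequence.

\subsection{Basic facts}

The law of a solution is determined by the laws $\lambda_k$ of the $\eta_k$. By Kolmogorov's extension theorem, the sequences which occur are those with $\lambda_k=\mu_k*\lambda_{k-1}$. For compact $G$, the next proposition is due to Hirayama--Yano \cite[Thms.2.2 and 2.8]{HY}, building on Csisz\'ar \cite{Csi}. It is only our starting point, but we prove it for Polish groups in Section \ref{s4} to keep the paper self-contained.

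\begin{Prop}\label{basic}
{\rm(i)} If a solution exists, then an extremal solution exists.

{\rm(ii)} For an extremal solution there are points $\alpha_l\in G$ and a compact subgroup $H$ such that, for all $k$ and as $l\to-\infty$,
\begin{itemize}
\item[\bf(E1)] $\mu_{k,l}\alpha_l\to\lambda_k$ weakly;
\item[\bf(E2)] $\alpha_l^{-1}\lambda_{l-1}\to\omega_H$ weakly;
\item[\bf(E3)] $\lambda_kh=\lambda_k$ for all $h\in H$;
\item[\bf(E4)] $\xi_{k,l}\alpha_lH\to\eta_kH$ a.s.
\end{itemize}

{\rm(iii)} Fix an extremal solution. Any solution can be written as $\eta_k=\widetilde\eta_kY$, where $Y$ is $\cF_{-\infty}$-measurable, and $(\widetilde\eta,\zeta)$ is independent of $\cF_{-\infty}$ and has the law of the fixed solution.
\end{Prop}

\subsection{Extremal solutions}

Let $(\xi'_k)$ denote a copy of $(\xi_k)$ with the same labels, conditionally independent of $(\xi_k)$ given the labels.

\begin{Thm}\label{main}
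Let $(\eta,\zeta)$ be an extremal solution, and let $(\alpha_l)$ and $H$ satisfy {\bf(E1)}--{\bf(E4)}. There is a closed normal subgroup $K$ of $H$ such that
\begin{equation}\label{defK}
\omega_K=\lim_{k\to-\infty}\ \lim_{l\to-\infty}\ {\rm Law}\big((\xi_{k,l}\alpha_l)^{-1}\,\xi'_{k,l}\alpha_l\big).
\end{equation}
Fix a Borel section $\vs:H/K\to H$ with $\vs(K)=e$. Then there exist an innovation $\theta$ with the same law and the same labels as $\zeta$, an adapted $H/K$-valued process $(V_k)$, and $G$-valued variables $\xi^{(l)}_k$, $l\le k\le0$, such that the following hold for every $k$:
\begin{itemize}
\item[\bf(E5)] $\xi^{(l)}_k$ is a Borel function of $(V_{l-1},\theta_l,\dots,\theta_k)$, has law $\mu_k$, and is independent of $\cF_{k-1}$. Almost surely, $\xi^{(l)}_k=\xi_k$ for all sufficiently negative $l$.
\item[\bf(E6)] $\xi^{(l)}_k\xi^{(l)}_{k-1}\cdots\xi^{(l)}_l\,\alpha_l\,\vs(V_{l-1})\to\eta_k$ almost surely in $G$ as $l\to-\infty$.
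\item[\bf(E7)] $\cF_k=\cF^\theta_k\vee\sigma(V_k)$.
\item[\bf(E8)] $V_k$ is uniform on $H/K$, and it is independent of $\cF^{\theta'}_0$ for \emph{every} innovation $\theta'$ which keeps the labels.
\end{itemize}
\end{Thm}

Condition (E8) says that the variable $V_k$ in (E7) is the least one can hope for: no innovation keeping the labels carries any information about it.

Under (N0) we have $K=\{e\}$, and the construction gives $\theta=\zeta$ and $\xi^{(l)}_k=\xi_k$. Then (E6), read modulo $H$, is (E4), and (E7) is the complementation formula of \cite[Thm.2.7]{HY}.

At the other end, suppose that the labels are deterministic. Then $\xi'$ is independent of $\xi$, so \eqref{defK}, (E1) and (E2) give $K=H$, and the variables $V_k$ disappear. This happens under (N1) if each $\mu_k$ is diffuse or uniform on a finite set. It always happens under (N2), which answers (Q1) and the question of Yano and Yor.

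\begin{Cor}\label{char}
For a solution of \eqref{SE}, the following are equivalent, an extension of the probability space being allowed:
\begin{itemize}
\item[\rm(a)] The solution is extremal.
\item[\rm(b)] There is an independent sequence $\theta$ with $\cF^\eta_k\subset\cF^\theta_k$ for all $k$.
\item[\rm(c)] There are an independent sequence $\theta$, points $\alpha_l$, and Borel functions $\xi^{(l)}_k$ of $(\theta_l,\dots,\theta_k)$ such that $(\xi^{(l)}_k)_{l\le k\le0}$ has the law of $(\xi_k)_{l\le k\le0}$ for each $l$, and
\[
\xi^{(l)}_k\xi^{(l)}_{k-1}\cdots\xi^{(l)}_l\alpha_l\to\eta_k\quad\text{a.s. as }l\to-\infty,\ \text{ for each }k.
\]
\end{itemize}
\end{Cor}

\begin{proof}
Theorem \ref{main} under (N2) shows that (a) implies (c). Clearly (c) implies (b), and (b) implies (a) by Kolmogorov's 0-1 law.
\end{proof}

\subsection{Complementation formulae}

In this subsection we use (N1), so that the statements concern the natural filtration of $\eta$ and all of its innovations. The groups $H$ and $K$ are those of any extremal solution. The next two results answer (Q3) and the second half of (Q2).

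\begin{Thm}\label{compl}
For any solution there exist an innovation $\theta$ with the law of the noise, and variables $V_k$ uniform on $H/K$, such that
\[
\cF^\eta_k=\cF^\eta_{-\infty}\vee\cF^\theta_k\vee\sigma(V_k),\qquad k\in-\bN .
\]
For every innovation $\theta'$, including $\theta$, the three $\sigma$-fields $\cF^\eta_{-\infty}$, $\cF^{\theta'}_0$ and $\sigma(V_k)$ are independent.
\end{Thm}

\begin{Cor}\label{prod}
{\rm(i)} The filtration $(\cF^\eta_k)$ is of product type if and only if the solution is extremal and $K=H$.

{\rm(ii)} For an extremal solution, the compact group $H/K$ is determined up to isomorphism by the filtration $(\cF^\eta_k)$ alone.
\end{Cor}

\subsection{The case of compact groups}

For compact $G$, the condition $K=H$ can be checked without knowing $(\alpha_l)$. The statements on $K$ below hold for any labelling; with deterministic labels they describe $H$.

\begin{Prop}\label{comp}
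Let $G$ be compact.

{\rm(i)} For a finite-dimensional unitary representation $\rho$, put $A_j=E[\rho(\xi_j)\mid b_j]$. The space of $K$-fixed vectors has dimension
\[
\lim_{k\to-\infty}\lim_{l\to-\infty}E\,\|A_kA_{k-1}\cdots A_l\|_{\rm HS}^2 .
\]
We have $K=H$ if and only if, for every irreducible $\rho$, this limit is unchanged when each $A_j$ is replaced by $E[\rho(\xi_j)]$.

{\rm(ii)} If $G$ is abelian, a character $\chi$ is trivial on $K$ if and only if
\[
\sum_{k}\Big(1-E\big|E[\chi(\xi_k)\mid b_k]\big|^2\Big)<\infty .
\]

{\rm(iii)} Suppose that the pairs $(b_k,\xi_k)$ are identically distributed and that the support of $\mu_0$ generates a dense subgroup of $G$. Then $K$ is the smallest closed normal subgroup of $G$ which contains $\xi_0^{-1}\xi'_0$ almost surely.
\end{Prop}

On the torus and with deterministic labels, (ii) is Yor's criterion \cite{Y}. Here are three examples under (N1).
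\begin{itemize}
\item Let $G=\bZ/2\bZ$ and $\mu_k(\{1\})=p_k$. Then $H=G$ if and only if $\sum p_k(1-p_k)=\infty$, whereas $K=G$ if and only if $p_k=1/2$ infinitely often.
\item Let $G=\bZ/4\bZ$ and $\mu_k=(\frac13,\frac16,\frac13,\frac16)$. Then $H=G$ and $K=\{0,2\}$. The given noise misses two bits, and the best innovation misses exactly one.
\item Any proper closed normal subgroup $N$ of a compact group $G$ occurs as $K$, with $H=G$. Take for every $\mu_k$ the sum of $\frac12\omega_N$ and of fixed atoms dense in $G\setminus N$, each with a mass shared by no other atom.
\end{itemize}

\section{Some lemmas on $\sigma$-fields}\label{s3}

In Lemma \ref{tail} and Proposition \ref{basic} the labels play no role: $(\zeta_k)$ may be any independent sequence with values in standard Borel spaces.

\begin{Lem}\label{tail}
Let a solution be adapted to a filtration $(\cG_k)$ such that each $\zeta_k$ is independent of $\cG_{k-1}$. Then $\cF_{-\infty}=\cF^\eta_{-\infty}$, and
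\begin{equation}\label{rev}
\mu_{k,l}\eta_{l-1}\to P(\eta_k\in\cdot\mid\cG_{-\infty})\quad\text{weakly, a.s., as }l\to-\infty .
\end{equation}
If this limit is deterministic for every $k$, then $\cF_0$ is independent of $\cG_{-\infty}$.
\end{Lem}

\begin{proof}
If $A\in\sigma(\eta_j,\zeta_j:j\ge m)$ and $l<m$, then $P(A\mid\cF_l)$ is a function of $\eta_l$. Hence $P(A\mid\cF_{-\infty})$ is $\cF^\eta_{-\infty}$-measurable. By approximation this holds for all $A\in\cF_0$, which gives the first claim.

The left side of \eqref{rev} is $P(\eta_k\in\cdot\mid\cG_{l-1})$. So \eqref{rev} follows from reverse martingale convergence for a countable convergence-determining family of functions. If the limit is deterministic, then $\eta_k$ is independent of $\cG_{-\infty}$, and hence so is $(\eta_k,\zeta_{k+1},\dots,\zeta_0)$. Now let $k\to-\infty$.
\end{proof}

\begin{Lem}\label{mass}
Under {\rm(N1)}, let $\theta$ be an innovation and let $\nu_k$ be the law of $\theta_k$. Then $b_k=\nu_k(\{\theta_k\})$ a.s.
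\end{Lem}

\begin{proof}
Put $X=(\eta_j)_{j<k}$. There are Borel maps with $\theta_k=f(X,\xi_k)$ and $\xi_k=f'(X,\theta_k)$ a.s. Each of $\xi_k$ and $\theta_k$ is independent of $X$. Hence, for almost every $x$, the maps $f(x,\cdot)$ and $f'(x,\cdot)$ carry $\mu_k$ to $\nu_k$ and $\nu_k$ to $\mu_k$, and they are inverse to each other almost everywhere. Such maps preserve the masses of points almost everywhere.
\end{proof}

\begin{Lem}\label{rigid}
Let $X$ be bounded and measurable with respect to $\cF_{l-1}\vee\sigma(b_l,\dots,b_0)$ for every $l$. Then $E[X\mid\cF^{\theta'}_0]=E[X\mid\cF^\zeta_0]$ for every innovation $\theta'$ which keeps the labels.
\end{Lem}

\begin{proof}
Write $X=\psi(W,b_l,\dots,b_0)$ with $W=(\eta_j,\zeta_j)_{j<l}$. The vector $(\theta'_l,\dots,\theta'_0)$ is independent of $W$ and determines $b_l,\dots,b_0$. Therefore
\[
E[X\mid\theta'_l,\dots,\theta'_0]=\int\psi(w,b_l,\dots,b_0)\,P(W\in dw).
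\]
The right side does not depend on $\theta'$, and $\zeta$ is one possible $\theta'$. Let $l\to-\infty$.
\end{proof}

\section{Stochastic equations indexed by negative integers}\label{s4}

\subsection{Earlier results}

Equation \eqref{SE} comes from Tsirelson's example \cite{Ts}. It was analysed on the torus by Yor \cite{Y}, and on compact groups by Akahori--Uenishi--Yano \cite{AUY} and Hirayama--Yano \cite{HY}. Raja \cite{R} treated identically distributed noise on a class of locally compact groups. In these papers the noise is kept fixed.

It is known from important special cases that another noise can do better. \'Emery--Schachermayer \cite{ES1} proved by a coupling argument that the filtration of Tsirelson's stochastic differential equation is Brownian. For the symmetric walk generated by an irrational rotation, the filtration is of product type; see Feldman--Rudolph \cite{FR} and Leuridan \cite{Le}. Hoffman--Rudolph \cite{HR} and Jong \cite{J} studied, for stationary finite-valued noise, the stricter problem in which the change of noise has to commute with the time shift.

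We borrow two ideas from this literature and from Vershik's theory of standard filtrations \cite{V,ES2}. One is to couple two trajectories until they are close and then to move them in parallel, on successive blocks of time. The other is that a change of innovation must respect the masses of atoms. For deterministic labels, (E7) could also be deduced from Lemma \ref{meet} and the standardness criterion. Our proof does not use that criterion. What it adds is the almost sure convergence (E6), and the identification of the exact obstruction as a quotient group when the noise laws are arbitrary.

\subsection{Metrics and sections}

Let $H$ be a compact subgroup and let $d_0$ be a bounded left-invariant metric defining the topology of $G$. Then $d(x,y)=\max_{h\in H}d_0(xh,yh)$ defines the same topology, is left-invariant, and is right-invariant under $H$. For a closed subgroup $K\subset H$, the formula $d(xK,yK)=\min_{n\in K}d(x,yn)$ gives a left-invariant metric on the Polish space $G/K$. If $K$ is normal in $H$, then
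\begin{equation}\label{inv}
d(xhK,yhK)=d(xK,yK),\qquad h\in H .
\end{equation}
By left invariance, (E4) is equivalent to
\begin{equation}\label{E4}
d(\eta_{l-1}H,\alpha_lH)\to0\quad\text{a.s.}
\end{equation}

There is a Borel section $\vt:G/H\to G$ with $d(\vt(Z),e)\le2d(Z,H)$. To see this, take any Borel section \cite[Thm.12.17]{Ke}. For $Z\ne H$, multiply its value on the right by the first suitable term of a dense sequence in $H$, and put $\vt(H)=e$.

\subsection{Proof of Proposition \ref{basic}}

(i) Work on the canonical space and take regular conditional laws given $\cF_{-\infty}$. Almost all of them are laws of solutions, because $\zeta_k$ is independent of $\cF_{k-1}\supset\cF_{-\infty}$. Under almost all of them the limits in \eqref{rev} are constant. By Lemma \ref{tail} these solutions are extremal.

(ii) We use the martingale of conditional laws, as in Furstenberg \cite{F}. Since $\xi_{k,l}\lambda_{l-1}=P(\eta_k\in\cdot\mid\zeta_l,\dots,\zeta_0)$, this law converges a.s.\ to $\pi_k=P(\eta_k\in\cdot\mid\cF^\zeta_0)$. Hence
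\begin{equation}\label{mart}
\eta_{l-1}^{-1}\lambda_{l-1}=\eta_k^{-1}\xi_{k,l}\lambda_{l-1}\to\eta_k^{-1}\pi_k\quad\text{a.s.}
\end{equation}
The limit does not depend on $k$ and is $\cF_{-\infty}$-measurable, so it is a deterministic law $m$. Thus $\pi_k=\eta_km$ a.s.

A typical value $\pi$ of $\pi_0$ therefore satisfies $xm=\pi$ for $\pi$-a.e.\ $x$. Fixing one such $x$, we see that $hm=m$ for $m$-a.e.\ $h$. So the closed subgroup $H=\{h:hm=m\}$ carries $m$. If $C$ is compact and $m(C)>1/2$, then $H\subset CC^{-1}$. Hence $H$ is compact and $m=\omega_H$. Taking expectations in $\pi_k=\eta_k\omega_H$ gives (E3).

Choose a sample point at which \eqref{mart} holds with limit $\omega_H$ and \eqref{rev} holds with limit $\lambda_k$ for all $k$. Let $\alpha_l$ be the value of $\eta_{l-1}$ at this point. Then (E1) and (E2) hold. Let $B$ be the open $\eps$-neighbourhood of $H$. Almost surely both $\lambda_{l-1}(\eta_{l-1}B)$ and $\lambda_{l-1}(\alpha_lB)$ tend to $1$, so these two sets eventually intersect. This proves \eqref{E4}.

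(iii) Let $\eta^0$ be the fixed extremal solution, with marginals $\lambda_k$ and with $(\alpha_l)$ and $H$ as in (ii). Realize $\eta$ and $\eta^0$ with the same noise, conditionally independently given the noise. Then $S=\eta_k^{-1}\eta^0_k$ does not depend on $k$, and \eqref{E4} gives
\[
\eta_{l-1}^{-1}\alpha_lH=S(\eta^0_{l-1})^{-1}\alpha_lH\to SH\quad\text{a.s.}
\]
So $Z=\lim_l\eta_{l-1}^{-1}\alpha_lH$ exists a.s.\ on the original space, and it is $\cF_{-\infty}$-measurable. Put $Y=\vt(Z)^{-1}$ and $\widetilde\eta_k=\eta_kY^{-1}$. Then $\widetilde\eta$ satisfies \eqref{E4}. Hence the sequence $h_l=\alpha_l^{-1}\widetilde\eta_{l-1}$ is a.s.\ relatively compact, with all accumulation points in $H$. By (E1) and (E3),
$\mu_{k,l}\widetilde\eta_{l-1}=\mu_{k,l}\alpha_lh_l\to\lambda_k$ a.s.
Apply Lemma \ref{tail} to $\widetilde\eta$ with $\cG_k=\cF_k$. \qed

\section{Proofs of main theorems}\label{s5}

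Until the end of Subsection \ref{s54}, we fix an extremal solution together with $(\alpha_l)$, $H$ and $d$, and we put $\alpha_1=e$. We construct $K$ first, then $(V_k)$, and finally $\theta$.

\subsection{The doubled equation}

For $r\in[0,1)$, put $[r]_C=r$ if $C=\bT$, and $[r]_C=\lfloor nr\rfloor/n$ if $C\subset\bT$ has order $n$. The map
\[
R_{k,r}(t,u)=\big(t,\ u+[r]_{C_k(t)}\big)
\]
is a bijection which preserves the label and the law of $\zeta_k$, and $R_{k,0}$ is the identity.

Let $(r_k)$ be i.i.d.\ uniform variables, independent of the solution. We realize the copy $\xi'$ as
\[
\xi'_k=g_k\big(b_k,[r_k]_{C_k(b_k)}\big),
\]
and write $M_k$ for the law of $(\xi_k,\xi'_k)$. Note that $(g_k(\zeta_k),g_k(R_{k,r_k}\zeta_k))$ has law $M_k$ as well. The \emph{doubled equation} is \eqref{SE} on $G\times G$ with steps $(\xi_k,\xi'_k)$ and noise $(\zeta_k,r_k)$. Put $a_l=(\alpha_l,\alpha_l)$.

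\begin{Lem}\label{double}
There exist a closed normal subgroup $K$ of $H$ and an extremal solution of the doubled equation, both of whose components have marginals $(\lambda_k)$, which satisfies {\bf(E1)}--{\bf(E4)} with the points $a_l$ and the group
\[
L=\{(h,h')\in H\times H:hK=h'K\}.
\]
Moreover, \eqref{defK} holds.
\end{Lem}

\begin{proof}
Call a law $\Gamma$ on $G\times G$ \emph{positive} if $\Gamma(f\otimes f)\ge\Gamma(f\otimes1)^2$ for all bounded continuous real $f$. Positivity is preserved by weak limits and by translation by points $(x,x)$. The law $M_{k,l}a_l$ is positive, because
\[
E\big[f(\xi_{k,l}\alpha_l)f(\xi'_{k,l}\alpha_l)\big]=E\big[E[f(\xi_{k,l}\alpha_l)\mid\cF^b_0]^2\big].
\]
Both of its marginals converge to $\lambda_k$, so $(M_{k,l}a_l)_l$ is tight for every $k$. A diagonal subsequence yields a solution of the doubled equation. By Proposition \ref{basic} there is an extremal one, with laws $\Lambda_k$, points $\beta_l$ and a compact subgroup $L$.

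Put $y_l=\beta_l^{-1}a_l$. Choose a compact set $C$ of mass greater than $1/2$ for all the laws $M_{0,l}\beta_l$ and $M_{0,l}\beta_ly_l$. Then $y_l\in C^{-1}C$, so $(y_l)$ is relatively compact. For any $y$, we may replace $(\Lambda_k,\beta_l,L)$ by $(\Lambda_ky,\beta_ly,y^{-1}Ly)$. Thus we may assume that the unit is an accumulation point of $(y_l)$. Then $\Lambda_k$ is a subsequential limit of $M_{k,l}a_l$, so it is positive and both its marginals are $\lambda_k$.

Now let $y$ be any accumulation point of $(y_l)$. Along a subsequence,
\[
a_l^{-1}\Lambda_{l-1}=y_l^{-1}\beta_l^{-1}\Lambda_{l-1}\to y^{-1}\omega_L .
\]
The limit is positive, and by (E2) both its marginals are $\omega_H$. Its support $y^{-1}L$ is therefore contained in $H\times H$. Positivity, applied to functions $f\ge0$ supported near a point $h\in H$, shows that $(h,h)\in y^{-1}L$. Taking $h=e$ gives $y\in L$, and so
\[
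\{(h,h):h\in H\}\subset L\subset H\times H .
\]
It follows that $K=\{h:(e,h)\in L\}$ is a closed normal subgroup of $H$ and that $L$ has the stated form. Since all accumulation points of $(y_l)$ lie in $L$, conditions (E1)--(E4) remain true with $a_l$ in place of $\beta_l$.

Finally, let $q(x,x')=x^{-1}x'$. The inner limit in \eqref{defK} is the image of $\Lambda_k$ under $q$, which equals the image of $a_{k+1}^{-1}\Lambda_k$. It converges to the image of $\omega_L$. That law is carried by $K$ and is right $K$-invariant, so it is $\omega_K$.
\end{proof}

The law of a solution is determined by its marginals. We may therefore write the solution of Lemma \ref{double} as $(\eta_k,\eta'_k)$, where $\eta$ is the given solution and $\eta'$ is defined on an extension of the probability space. By \eqref{E4} for the doubled equation,
\begin{equation}\label{near}
a_l^{-1}(\eta_{l-1},\eta'_{l-1})\ \text{approaches }L,\qquad\text{and hence}\qquad d(\eta_lK,\eta'_lK)\to0\quad\text{a.s.}
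\end{equation}

\begin{Lem}\label{meet}
For $(v,w)\in L$, $k\in-\bN$ and $\eps>0$,
\[
\lim_{l\to-\infty}P\big(d(\xi_{j,l}\alpha_lv,\ \xi'_{j,l}\alpha_lw)<\eps\ \text{ for some }j\in[l,k]\big)=1 .
\]
\end{Lem}

\begin{proof}
By left invariance and (E2) for the doubled equation,
\[
\liminf_{j\to-\infty}P\big(d(\eta_j,\eta'_j)<\eps\big)\ge\omega_L\{(h,h'):d(h,h')<\eps\}>0 .
\]
So the event that $d(\eta_j,\eta'_j)<\eps$ infinitely often has positive probability, and by extremality it has probability one. Hence the probability that $d(\eta_j,\eta'_j)<\eps$ for some $j\in[m,k]$ tends to $1$ as $m\to-\infty$.

For fixed $m$ we have $M_{m,l}a_l(v,w)\to\Lambda_m$, by (E1) and (E3). Consequently $(\xi_{j,l}\alpha_lv,\xi'_{j,l}\alpha_lw)_{m\le j\le k}$ converges in law to $(\eta_j,\eta'_j)_{m\le j\le k}$. The event in question is open, so the portmanteau theorem completes the proof.
\end{proof}

\subsection{Construction of the complement}

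\begin{Lem}\label{V}
There exist $G$-valued Borel functions $c_k$ of $b_k$, and $(\cF_k)$-adapted processes $\eta^*$ in $G/K$ and $V$ in $H/K$, such that:
\begin{itemize}
\item[\rm(a)] $\eta^*_k=c_k\eta^*_{k-1}$ and $V_k=\gamma_kV_{k-1}$, where $\gamma_k\in H/K$ is $\cF^b_k$-measurable;
\item[\rm(b)] $V_k$ is uniform on $H/K$ and independent of $\cF^\zeta_0$;
\item[\rm(c)] $D_k:=\sup_{j\le k}\{d(\eta^*_j,\eta_jK)+d(\alpha_{j+1}V_j,\eta^*_j)\}\to0$ a.s.\ as $k\to-\infty$.
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{near}, $d(\xi'_{k,l}\eta_{l-1}K,\eta'_kK)=d(\eta_{l-1}K,\eta'_{l-1}K)\to0$. Thus, almost surely, the limits
\[
\eta^*_k=\lim_{l\to-\infty}\xi'_{k,l}\eta_{l-1}K
\]
exist and satisfy $d(\eta^*_k,\eta_kK)\to0$. This statement involves only $(\eta,\zeta)$ and the independent sequence $(r_k)$. By Fubini's theorem it remains true for some deterministic value of $(r_k)$, which we fix for this proof. Then $\xi'_k$ becomes a function $c_k$ of $b_k$, the process $\eta^*$ is adapted, and $\eta^*_k=c_k\eta^*_{k-1}$.

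By \eqref{E4}, the coset $Z_k=\eta^*_kH$ equals $\lim_lc_{k,l}\alpha_lH$, so it is $\cF^b_k$-measurable. Put
\[
\phi_k=\alpha_{k+1}\vt(\alpha_{k+1}^{-1}Z_k),\qquad V_k=\phi_k^{-1}\eta^*_k,\qquad \gamma_k=\phi_k^{-1}c_k\phi_{k-1}K .
\]
Since $\phi_kH=Z_k=c_kZ_{k-1}$, both $V_k$ and $\gamma_k$ lie in $H/K$, and (a) holds. Next,
\[
d(\alpha_{k+1}V_k,\eta^*_k)\le d(\alpha_{k+1},\phi_k)\le2d(\eta^*_k,\eta_kK)+2d(\eta_kH,\alpha_{k+1}H)\to0,
\]
which gives (c). Finally, replacing $\eta$ by $\eta h$ with $h\in H$ preserves the law of $(\eta,\zeta)$, by (E3), and replaces $V_k$ by $V_kh$. The conditional law of $V_k$ given $\cF^\zeta_0$ is therefore right-invariant, which gives (b).
\end{proof}

Put $z_l=\alpha_l\vs(V_{l-1})$. For a sequence $\vartheta$ of noise values, write $g_{j,l}(\vartheta)=g_j(\vartheta_j)\cdots g_l(\vartheta_l)$ and
\[
\Delta_k(\vartheta)=\sup_{l\le j\le k}d\big(g_{j,l}(\vartheta)\alpha_lK,\ c_{j,l}\alpha_lK\big),
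\]
where the $c_i$ are evaluated at the labels of $\vartheta$. By \eqref{inv}, we may replace $\alpha_l$ by $z_l$ in this definition. For $l-1\le j\le k$, left invariance gives
\[
d(\xi_{j,l}z_lK,\eta_jK)\le D_k,\qquad d(c_{j,l}z_lK,\eta^*_j)\le D_k,\qquad d(\eta^*_j,\eta_jK)\le D_k .
\]
Hence, for every $\vartheta$ with the same labels as $\zeta$,
\begin{equation}\label{Delta}
\Delta_k(\zeta)\le3D_k,\qquad
\sup_{l\le k+1}d\big(g_{k,l}(\vartheta)z_lK,\ \eta_kK\big)\le\Delta_k(\vartheta)+2D_k .
\end{equation}

\subsection{Changing the noise on one block}

A \emph{recoding} of an interval $I=[l,k]$ is a map
\[
\tau:(\vartheta_j)_{j\in I}\mapsto(R_{j,p_j}\vartheta_j)_{j\in I},
\]
where $p_j\in[0,1)$ is a Borel function of $\vartheta_l,\dots,\vartheta_{j-1}$. It is a bijection, since it can be inverted one coordinate at a time. A \emph{rule} on $I$ consists of a finite Borel partition of $G$ into \emph{cells}, and of recodings $\tau_x$ which depend only on the cell of $x$.

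Given a rule, define $\theta_I=(\theta_j)_{j\in I}$ and a random map $F:G\to G$ by
\begin{equation}\label{theta}
\tau_{\eta_{l-1}}(\theta_I)=\zeta_I,\qquad F(x)=g_{k,l}(\tau_x\theta_I)\,x .
\end{equation}
Then $F(\eta_{l-1})=\eta_k$. By induction on $j$, we have $\theta_j=R_{j,p_j}^{-1}\zeta_j$ with $p_j$ measurable with respect to $\cF_{j-1}$. Therefore $\theta_j$ has the law and the label of $\zeta_j$, it is independent of $\cF_{j-1}$, and $\cF_j=\cF_{j-1}\vee\sigma(\theta_j)$.

The next lemma produces a map $F$ that nearly collapses a whole neighbourhood of the coset $\eta_{l-1}K$ to a point.

\begin{Lem}\label{block}
Let $k\in-\bN$ and $\eps>0$. There is $\delta>0$ such that, for every sufficiently negative $l$, some rule on $[l,k]$ has cells with $\lambda_{l-1}$-null boundaries and satisfies
\[
P\big(d(F(x),\eta_k)\le\eps\ \text{ for all $x$ with }d(xK,\eta_{l-1}K)\le\delta\big)\ge1-\eps .
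\]
\end{Lem}

\begin{proof}
\emph{Step 1: the cells.} Put $\kappa=\eps/10$. Choose finite ordered $\kappa$-dense subsets $N_H$ of $H$ and $N_K$ of $K$. Choose $\varrho\in(\kappa,2\kappa)$ and $\varrho'\in(3\kappa,4\kappa)$ so that the spheres
\[
\{y:d(yK,vK)=\varrho\},\qquad\{y:d(y,vn)=\varrho'\}\qquad(v\in N_H,\ n\in N_K)
\]
are null for $\omega_H$ and for all the laws $\alpha_l^{-1}\lambda_{l-1}$. This excludes only countably many radii.

Suppose that $d(yK,vK)<\varrho$ for some $v\in N_H$, and take the first such $v$. Then $d(y,vn)<3\kappa$ for some $n\in N_K$. Let $w$ be the first point of $vN_K$ with $d(y,w)<\varrho'$, and call $(v,w)\in L$ the \emph{type} of $y$. The remaining points have no type. The type, or its absence, is locally constant off the spheres.

Partition $G$ according to the type of $\alpha_l^{-1}x$. The cells have $\lambda_{l-1}$-null boundaries, and the set of types does not depend on $l$. Let $Q$ be the number of types.

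\emph{Step 2: the choice of $\delta$.} Let $O_\delta$ be the open set of points $y$ which have a type and satisfy $|d(yK,vK)-\varrho|>\delta$ for all $v\in N_H$. Every point of $H$ has a type, so we can fix $\delta$ with $\omega_H(O_\delta)>1-\kappa$. By (E2), for all sufficiently negative $l$,
\begin{equation}\label{O}
P(\alpha_l^{-1}\eta_{l-1}\in O_\delta)>1-\kappa .
\end{equation}
If $y\in O_\delta$ and $d(yK,y'K)\le\delta$, then $y'$ has a type with the same first entry as that of $y$.

\emph{Step 3: the recodings.} Let $\vartheta$ have the law of $\zeta_I$, and write $R_r\vartheta=(R_{j,r_j}\vartheta_j)_{j\in I}$. For a type $(v,w)$, consider the event that
\begin{equation}\label{hit}
d\big(g_{j,l}(\vartheta)\alpha_lv,\ g_{j,l}(R_r\vartheta)\alpha_lw\big)<\kappa\quad\text{for some }j\in I .
\end{equation}
If the $r_j$ are uniform and independent of each other and of $\vartheta$, its probability tends to $1$ as $l\to-\infty$, by Lemma \ref{meet}. So, for all sufficiently negative $l$ and for each type, Fubini's theorem gives a deterministic $r$ for which the probability exceeds $1-\kappa/Q$.

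For this $r$, let $T$ be the first $j$ as in \eqref{hit}, with $T=k$ if there is none. On the cell of type $(v,w)$, use the recoding with $p_j=r_j$ for $j\le T$ and $p_j=0$ for $j>T$. This is allowed, because $\{j\le T\}$ depends only on $\vartheta_l,\dots,\vartheta_{j-1}$. On the cell without a type, use the identity.

\emph{Step 4: the estimate.} Since $\theta_I$ has the law of $\zeta_I$, with probability at least $1-\kappa$ the event \eqref{hit} occurs for $\vartheta=\theta_I$ and all types at once. After time $T$ the two trajectories receive the same factors, so their distance stays constant. Hence every $x$ in the cell of type $(v,w)$ satisfies
\[
d\big(F(x),\ g_{k,l}(\theta_I)\alpha_lv\big)\le d(x,\alpha_lw)+\kappa<5\kappa .
\]
Suppose also that the event in \eqref{O} occurs. Then every $x$ with $d(xK,\eta_{l-1}K)\le\delta$ has the same $v$ as $\eta_{l-1}$, and so $d(F(x),F(\eta_{l-1}))<10\kappa=\eps$. The total probability of failure is at most $2\kappa$.
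\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s54}

We have already obtained $K$, formula \eqref{defK} and $(V_k)$.

\emph{Step 1: the innovation.} We choose inductively $1=l_0>l_1>l_2>\cdots$ and a rule on each block $I_n=[l_n,l_{n-1}-1]$. Suppose this has been done for the blocks $I_i$ with $1\le i<n$. For each such $i$, the point $\eta_{l_i-1}$ is a.s.\ interior to its cell in the $i$-th partition. So we can choose $\eps_n\in(0,2^{-n}]$ such that, with probability at least $1-2^{-n}$,
\begin{equation}\label{G1}
\{x:d(x,\eta_{l_i-1})\le\eps_n\}\ \text{ lies in one cell of the $i$-th partition, for all }1\le i<n.
\end{equation}
Apply Lemma \ref{block} with $k=l_{n-1}-1$ and $\eps=\eps_n$, and let $\delta_n$ be the resulting number. By Lemma \ref{V}(c), we can take $l_n<l_{n-1}$ so negative that Lemma \ref{block} applies and
\begin{equation}\label{Dn}
P(D_{l_n-1}>\delta_n/5)\le2^{-n}.
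\end{equation}
We obtain a rule on $I_n$ whose map $F_n$ satisfies, with probability at least $1-2^{-n}$,
\begin{equation}\label{G2}
d(F_n(x),\eta_{l_{n-1}-1})\le\eps_n\quad\text{whenever }d(xK,\eta_{l_n-1}K)\le\delta_n .
\end{equation}

Formula \eqref{theta}, applied on every block, defines an innovation $\theta$ with the law and the labels of $\zeta$. In particular $\Delta_k(\theta)$ has the law of $\Delta_k(\zeta)$. So \eqref{Delta} and \eqref{Dn} show that, with probability at least $1-2^{1-n}$,
\begin{equation}\label{G3}
d\big(g_{l_n-1,l}(\theta)z_lK,\ \eta_{l_n-1}K\big)\le\delta_n\quad\text{for all }l\le l_n .
\end{equation}
By the Borel--Cantelli lemma, almost surely \eqref{G1}, \eqref{G2} and \eqref{G3} hold for all large $n$.

\emph{Step 2: the approximating products.} For $l\le0$, let $n=n(l)\ge0$ be defined by $l_{n+1}<l\le l_n$. Define recursively
\[
x^{(l)}_{l-1}=z_l,\qquad \xi^{(l)}_j=g_j(\zeta^{(l)}_j),\qquad x^{(l)}_j=\xi^{(l)}_jx^{(l)}_{j-1},
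\]
with the following noise $\zeta^{(l)}$. For $l\le j<l_n$, put $\zeta^{(l)}_j=\theta_j$. On the blocks $I_i$, $i=n,n-1,\dots,1$, put $\zeta^{(l)}_{I_i}=\tau_x(\theta_{I_i})$, where $\tau_x$ is the recoding of the $i$-th rule at $x=x^{(l)}_{l_i-1}$.

In all cases $\zeta^{(l)}_j=R_{j,p}\theta_j$, where $p$ is a Borel function of $(V_{l-1},\theta_l,\dots,\theta_{j-1})$ and so is $\cF_{j-1}$-measurable. This proves the first sentence of (E5).

\emph{Step 3: convergence.} Suppose that $n=n(l)\ge1$ and that \eqref{G1}, \eqref{G2} and \eqref{G3} hold for this $n$. By \eqref{G3} and \eqref{G2},
\[
d\big(x^{(l)}_{l_{n-1}-1},\ \eta_{l_{n-1}-1}\big)\le\eps_n .
\]
If $n\ge2$, then by \eqref{G1} these two points lie in the same cell of the $(n-1)$-th partition. Hence $\zeta^{(l)}=\zeta$ on $I_{n-1}$, by \eqref{theta}, and the distance between the two trajectories is constant on that block. The same argument then applies to $I_{n-2},\dots,I_1$. Therefore
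\begin{equation}\label{final}
\zeta^{(l)}_k=\zeta_k\quad\text{and}\quad d(x^{(l)}_k,\eta_k)\le2^{-n}\qquad\text{for all }k\in[l_{n-1},0].
\end{equation}
Since $n(l)\to\infty$ as $l\to-\infty$, this proves (E6) and the rest of (E5).

\emph{Step 4: the $\sigma$-fields.} By Lemma \ref{V}(a), every $V_j$ with $j\le k$ is measurable with respect to $\cF^b_k\vee\sigma(V_k)\subset\cF^\theta_k\vee\sigma(V_k)$. Hence $\zeta^{(l)}_j$ and $x^{(l)}_j$ are $\cF^\theta_k\vee\sigma(V_k)$-measurable for $l\le j\le k$. By \eqref{final}, so are $\zeta_j$ and $\eta_j$. The reverse inclusion is clear, and (E7) follows.

Finally, $V_k=\gamma_k\cdots\gamma_lV_{l-1}$ for $l\le k$. So Lemma \ref{rigid} applies to $X=f(V_k)$ for every bounded Borel $f$. Together with Lemma \ref{V}(b), it gives (E8). \qed

\begin{Rem}
On the block $I_n$, the change of noise depends on the earlier past only through the cell of $\eta_{l_n-1}$, which takes finitely many values. We do not claim that $\theta_k$ can be chosen as a function of $(\eta_{k-1},\zeta_k)$ alone, nor that the construction is stationary when the noise is.
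\end{Rem}

\subsection{Complementation formulae}

\noindent{\it Proof of Theorem \ref{compl}.}
Write $\eta=\widetilde\eta Y$ as in Proposition \ref{basic}(iii), and let $(\widetilde\cF_k)$ be the filtration of $(\widetilde\eta,\zeta)$. Then $\cF_k=\cF_{-\infty}\vee\widetilde\cF_k$, and $\widetilde\cF_0$ is independent of $\cF_{-\infty}$. Apply Theorem \ref{main} to $\widetilde\eta$. The resulting $\theta$ is also an innovation of $(\cF_k)$, and (E7) gives the stated identity.

Let $\theta'$ be any innovation of $(\cF_k)$. It keeps the labels, by Lemma \ref{mass}. For $A\in\cF_{-\infty}$ and bounded Borel $f$, Lemmas \ref{rigid} and \ref{V} give
\[
E[1_Af(V_k)\mid\cF^{\theta'}_0]=E[1_Af(V_k)\mid\cF^\zeta_0]=P(A)\,E[f(V_k)].
\]
This is the asserted independence. \qed

\medskip
\noindent{\it Proof of Corollary \ref{prod}.}
(i) Sufficiency is (E7). Conversely, suppose that an independent sequence $\theta'$ generates the filtration. Its terms may be taken real, because all the $\sigma$-fields are countably generated up to null sets. The solution is extremal by the 0-1 law, and $\theta'$ is an innovation. By Theorem \ref{compl}, $V_0$ is independent of $\cF^{\theta'}_0=\cF^\eta_0$, so it is constant. Hence $K=H$.

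(ii) By Lemma \ref{mass}, the labels are determined by the filtration. So are the $\sigma$-fields $\cR_k=\bigcap_l(\cF_l\vee\cF^b_k)$. We claim that $\cR_k=\cF^b_k\vee\sigma(V_k)$.

For $l\le k$, (E7) and Lemma \ref{V}(a) give $\cF_l\vee\cF^b_k=\cF^\theta_l\vee\cF^b_k\vee\sigma(V_k)$, which proves one inclusion. Let $X=f(V_k)\psi(\theta_m,\dots,\theta_k)$ with $f$ and $\psi$ bounded. For $l<m$, (E8) gives
\[
E[X\mid\cF_l\vee\cF^b_k]=f(V_k)\,E[\psi(\theta_m,\dots,\theta_k)\mid b_m,\dots,b_k].
\]
Such $X$ span a dense subspace of $L^2(\cF_k)$, and the other inclusion follows.

Now consider the group of those automorphisms of the measure algebra $\cR_0$ which fix every event of $\cF^b_0$ and preserve each $\cR_k$. It contains the right translations $V_k\mapsto V_kh$, $h\in H/K$. If $\Phi$ is any of its elements, then $\Phi V_k=\gamma_k\,\Phi V_{k-1}$. Thus $V_k^{-1}\,\Phi V_k$ does not depend on $k$, and by extremality it is constant. So $\Phi$ is a right translation. The group is therefore isomorphic to $H/K$. With the topology of convergence in measure, the isomorphism is a homeomorphism, by compactness of $H/K$. \qed

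\subsection{Computation of $K$}

\noindent{\it Proof of Proposition \ref{comp}.}
(i) By conditional independence,
\[
E\,{\rm tr}\,\rho\big((\xi_{k,l}\alpha_l)^{-1}\xi'_{k,l}\alpha_l\big)=E\,{\rm tr}\big(\rho(\xi_{k,l})^*\rho(\xi'_{k,l})\big)=E\,\|A_k\cdots A_l\|^2_{\rm HS}.
\]
By \eqref{defK}, the iterated limit is the trace of $\int\rho\,d\omega_K$, the orthogonal projection onto the $K$-fixed vectors. Under (N2) the same computation applies to $H$. Since $K\subset H$, the two traces agree if and only if the two projections agree. By the Peter--Weyl theorem, this holds for all irreducible $\rho$ if and only if $\omega_K=\omega_H$.

(ii) For a character, the limit in (i) is $\lim_k\prod_{j\le k}E|A_j|^2$. It equals $1$ if the series converges and $0$ otherwise.

(iii) Let $N$ be the normal subgroup in the statement. Then $\xi_{k,l}N=\xi'_{k,l}N$ a.s., so $K\subset N$ by \eqref{defK}.

Conversely, fix $n\ge1$. The law $\nu_n$ of $X_l=\xi_{l+n-1,l}^{-1}\,\xi'_{l+n-1,l}$ does not depend on $l$. By \eqref{near}, applied at $l$ and at $l+n$, the point $a_{l+n}^{-1}(\xi_{l+n-1,l},\xi'_{l+n-1,l})a_l$ approaches $L$ a.s. Hence $\alpha_l^{-1}X_l\alpha_l$ approaches $K$. If $\alpha$ is an accumulation point of $(\alpha_l)$, it follows that $\alpha K\alpha^{-1}$ contains the support of every $\nu_n$.

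The law $M_0$ is positive, so its support contains $(x,x)$ for every $x$ in the support of $\mu_0$. Therefore the support of $\nu_n$ contains $w^{-1}({\rm supp}\,\nu_1)w$ whenever $w$ is a product of $n-1$ points of the support of $\mu_0$. These products are dense in $G$, because a nonempty closed subsemigroup of a compact group is a subgroup. Thus $N\subset\alpha K\alpha^{-1}$. Since $N$ is normal, $N\subset K$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AUY} J.~Akahori, C.~Uenishi and K.~Yano. Stochastic equations on compact groups in discrete negative time. \emph{Probab. Theory Related Fields} 140 (2008), 569--593.

\bibitem{Csi} I.~Csisz\'ar. On infinite products of random elements and infinite convolutions of probability distributions on locally compact groups. \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 279--295.

\bibitem{ES1} M.~\'Emery and W.~Schachermayer. A remark on Tsirelson's stochastic differential equation. \emph{S\'eminaire de Probabilit\'es} 33 (1999), 291--303.

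\bibitem{ES2} M.~\'Emery and W.~Schachermayer. On Vershik's standardness criterion and Tsirelson's notion of cosiness. \emph{S\'eminaire de Probabilit\'es} 35 (2001), 265--305.

\bibitem{FR} J.~Feldman and D.~J.~Rudolph. Standardness of sequences of $\sigma$-fields given by certain endomorphisms. \emph{Fund. Math.} 157 (1998), 175--189.

\bibitem{F} H.~Furstenberg. Boundary theory and stochastic processes on homogeneous spaces. \emph{Proc. Sympos. Pure Math.} 26 (1973), 193--229.

\bibitem{HY} T.~Hirayama and K.~Yano. Extremal solutions for stochastic equations indexed by negative integers and taking values in compact groups. \emph{Stochastic Process. Appl.} 120 (2010), 1404--1423. Numbering as in arXiv:0907.2587.

\bibitem{HR} C.~Hoffman and D.~Rudolph. Uniform endomorphisms which are isomorphic to a Bernoulli shift. \emph{Ann. of Math.} 156 (2002), 79--101.

\bibitem{J} P.~Jong. On the isomorphism problem of $\mathbf p$-endomorphisms. arXiv:math/0304054.

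\bibitem{Ke} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Le} C.~Leuridan. Filtration d'une marche al\'eatoire stationnaire sur le cercle. \emph{S\'eminaire de Probabilit\'es} 36 (2002), 335--347.

\bibitem{R} C.~R.~E.~Raja. A stochastic difference equation with stationary noise on groups. arXiv:1008.0913.

\bibitem{Ts} B.~S.~Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.} 20 (1975), 416--418.

\bibitem{V} A.~M.~Vershik. The theory of filtrations of subalgebras, standardness and independence. arXiv:1705.06619.

\bibitem{YY} K.~Yano and M.~Yor. Around Tsirelson's equation, or: The evolution process may not explain everything. \emph{Probab. Surv.} 12 (2015), 1--12. Numbering as in arXiv:0906.3442.

\bibitem{Y} M.~Yor. Tsirel'son's equation in discrete time. \emph{Probab. Theory Related Fields} 91 (1992), 135--152.
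\end{thebibliography}
\end{document}
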